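\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\FPar}{FPar}
\DeclareMathOperator{\EFPar}{EFPar}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\newcommand{\cO}{\mathcal O}
\newcommand{\bD}{\mathbf D}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Weil--Nori theorem for the complement of a simple normal crossings divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Bundles in place of covers}

A representation of the Galois group of an \'etale cover defines a vector bundle on the base. Weil \cite{Weil} noticed that this bundle is \emph{finite}: it satisfies a nontrivial polynomial identity in $\oplus$ and $\otimes$. Nori \cite{Nori76} proved the converse for proper varieties in characteristic $0$, and so recovered the fundamental group from the finite bundles. For open curves he used parabolic bundles instead \cite{Nori82}. The result in arbitrary dimension is due to Borne \cite{Borne}. In the statement, $\FPar$ and $\EFPar$ denote the categories of finite and of essentially finite tame parabolic bundles.

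\begin{thm}[Borne]\label{main}
Let $X$ be a proper, normal, connected scheme over a field $k$. Let $\bD=(D_i)_{i\in I}$ be a family of irreducible divisors with simple normal crossings, $D$ their union, and $x\in X(k)$ a point outside $D$.
\begin{enumerate}
\item[(i)] The pair $(\EFPar(X,\bD),x^*)$ is a Tannakian category.
\item[(ii)] If $k$ is algebraically closed of characteristic $0$, then $\EFPar(X,\bD)=\FPar(X,\bD)$, and the Tannaka group of this category is canonically isomorphic to $\pi_1(X-D,x)$.
\end{enumerate}
\end{thm}

We give a direct proof, which rests on three observations.
\begin{enumerate}
\item At a point of $X$, a parabolic bundle is a free module over the local ring obtained by extracting roots of the equations of the $D_i$. With this description, Nori's argument on ordinary curves gives (i).
\item For the parabolic sheaf attached to a representation, these modules are stable under derivations. A module with derivations is free. This one fact gives both local freeness and compatibility with tensor products.
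\item A tensor functor from the representations of a finite group to parabolic bundles is determined by its restriction to $X-D$, as one sees by taking tensor powers. So the converse to Weil's construction only requires a torsor over the scheme $X-D$.
\end{enumerate}
The proof needs no gerbes, no fundamental groups of stacks or topoi, no tame fundamental group and no purity theorem. Root stacks appear only in \S\ref{compare}, because Borne's definition of semistability refers to them.

\subsection{Plan of the article}

Section \ref{par} describes parabolic bundles locally. Section \ref{fin} constructs the Tannakian category, and Section \ref{rep} treats representations of the fundamental group. Section \ref{end} assembles the proof and checks that our categories are exactly those of \cite{Borne}.

Apart from basic commutative algebra and the definition of $\pi_1$, we use five textbook results.
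\begin{itemize}
\item \emph{Auslander--Buchsbaum} \cite[\S19]{Mat}. Over a regular local ring of dimension $d$, a finitely generated module of depth $d$ is free.
\item \emph{Krull--Schmidt} (see \cite{Atiyah}). In a $k$-linear additive category with split idempotents and finite-dimensional $\Hom$ spaces, every object is a finite sum of indecomposables, unique up to isomorphism and order.
\item \emph{Tannaka duality} \cite[Theorem 2.11]{DM}. A rigid abelian $k$-linear tensor category with an exact faithful tensor functor to finite-dimensional $k$-vector spaces is the category of representations of the automorphism group scheme of that functor.
\item \emph{Cartier} \cite[Chapter 11]{Water}. A finite group scheme over an algebraically closed field of characteristic $0$ is constant.
\item \emph{Newton--Puiseux} \cite[IV, \S2]{Serre}. If $\kappa$ is algebraically closed of characteristic $0$, the only extension of $\kappa((t))$ of degree $e$ is $\kappa((t^{1/e}))$.
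\end{itemize}

\subsection{Sources and relation to earlier work}

Borne's proof has three parts. He identifies parabolic bundles with bundles on root stacks. He identifies the tame fundamental group with the limit of the fundamental groups of these stacks, using Abhyankar's lemma and Zariski--Nagata purity. Finally he extends Nori's theorem to such stacks.

Borne and Vistoli later gave a new proof of the first part \cite{BV12}. They also gave an approach to the third that uses the fundamental gerbe and avoids semistability \cite{BV15}; assertion (i) is deduced from it in \cite[\S2.2]{BB}. This is the shortest earlier route to Theorem \ref{main} that we know, and for (ii) it still needs the second part. A variant of (i) is \cite[Proposition 2.13]{BKP}. For equivariant analytic bundles, Biswas and O'Sullivan \cite{BOS} derive Nori's theorem from the splitting theorem of Andr\'e--Kahn and O'Sullivan.

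Most of our ingredients are known. The modules of \S\ref{local} are the local form of the correspondence in \cite{Biswas,Borne,BV12}. The Auslander--Buchsbaum formula is already used in \cite[\S2.3.2]{Borne}, following Vistoli, within an induction on the divisors; we apply it once, after extracting roots. Pull-backs of parabolic bundles appear in \cite{IS}. Section \ref{fin} follows Nori \cite[\S3]{Nori76}, and the construction of a torsor from the regular representation is also his. The functor $\Phi$ is the invariant direct image of \cite{MS,Biswas}. Lemma \ref{free} is classical \cite[Proposition 8.8]{Katz}, and differential methods in questions of purity go back to Zariski \cite{Zariski}; see also \cite{AK}.

What we believe to be new is the route to (ii), in which Lemmas \ref{stable}, \ref{free} and \ref{rigid} replace both the comparison of fundamental groups and Nori's theory on stacks.

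\section{Parabolic bundles along a simple normal crossings divisor}\label{par}

We keep the notation of Theorem \ref{main}, put $U=X-D$, and write $K$ for the function field of $X$. The hypothesis on $\bD$ means that for $y\in D$ the ring $\cO_{X,y}$ is regular, and that the equations of the $D_i$ through $y$ are part of a regular system of parameters.

The letter $r$ denotes a positive integer invertible in $k$. For $a\in\mathbb Q^I$ we put $a\bD=\sum a_iD_i$. Inequalities and ceilings are taken componentwise. Tensor functors are $k$-linear and symmetric.

\subsection{Definition}

\begin{defi}\label{defpar}
A \emph{parabolic lattice} $E$ of level $r$ is a finite-dimensional $K$-vector space $V$ with a decreasing family $(E_a)_{a\in\frac1r\mathbb Z^I}$ of coherent $\cO_X$-submodules of the constant sheaf $V$, each spanning $V$, such that
\[E_{a+l}=E_a(-l\bD)\qquad(l\in\mathbb Z^I).\]
It is a \emph{parabolic bundle} if all the $E_a$ are locally free. A morphism $E\to F$ is a $K$-linear map sending each $E_a$ into $F_a$.
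\end{defi}

An object of level $r$ is viewed at any level divisible by $r$ by setting $E_a=E_{\lceil ra\rceil/r}$. Parabolic bundles of all levels form the category $\Par(X,\bD)$.

By monotonicity and periodicity, the stalk $E_{a,y}$ depends only on those $a_i$ for which $y\in D_i$. In particular all the $E_a$ have the same restriction $E|_U$. We write $x^*E$ for its fibre at $x$.

\subsection{Local structure}\label{local}

Let $y\in X$ be a closed point and $R=\cO_{X,y}$. Let $t_1,\dots,t_m$ be equations of the $D_i$ through $y$, and put
\[S=R[u_1,\dots,u_m]/(u_1^r-t_1,\dots,u_m^r-t_m).\]
If $y\in U$, then $S=R$. If $y\in D$, complete the $t_i$ to a regular system of parameters $t_1,\dots,t_d$ and set $u_j=t_j$ for $j>m$. Then $S$ is local with maximal ideal $(u_1,\dots,u_d)$, so it is regular. In both cases $S$ is a normal local domain, with fraction field $K'=S\otimes_RK$.

For $a\in\frac1r\mathbb Z^m$ write $t^a=\prod u_i^{ra_i}$. The \emph{local module} of a parabolic lattice $E$ at $y$ is
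\[E^y=\bigoplus_{a\in(\frac1r\mathbb Z/\mathbb Z)^m}t^{-a}E_{a,y}\ \subset\ K'\otimes_KV .\]
The summands are well defined by periodicity. Their sum is a finitely generated graded $S$-module, because the family $(E_a)$ decreases. A $K$-linear map $f$ is a morphism $E\to F$ if and only if it induces a map $f^y:E^y\to F^y$ for every $y$.

\begin{lem}\label{AB}
A parabolic lattice $E$ is a parabolic bundle if and only if $E^y$ is free over $S$ for every closed point $y$.
\end{lem}

\begin{proof}
The lattice $E$ is a bundle exactly when each $E^y$ is free over $R$. This holds if $E^y$ is free over $S$. Conversely, let $E^y\ne0$ be free over $R$, with $y\in D$. Then $t_1,\dots,t_d$ is an $E^y$-regular sequence in the maximal ideal of $S$, and Auslander--Buchsbaum applies.
\end{proof}

\subsection{Elementary operations}\label{operations}

Define the unit, the tensor product and the dual of parabolic bundles by
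\begin{gather*}
\one_a=\cO_X(-\lceil a\rceil\bD),\qquad (E\otimes F)_c=\sum_{a+b=c}E_a\otimes F_b,\\
(E^\vee)_a=\{\varphi\in V^\vee:\ \varphi(E_b)\subset\one_{a+b}\text{ for all }b\}.
\end{gather*}
These are compatible with change of level. Comparing homogeneous components gives
\[\one^y=S,\qquad (E\otimes F)^y=E^y\otimes_SF^y,\qquad (E^\vee)^y=\Hom_S(E^y,S).\]
By Lemma \ref{AB} they are parabolic bundles, and evaluation and coevaluation are morphisms. So $\Par(X,\bD)$ is a rigid tensor category.

A subspace $V'\subset V$ defines parabolic lattices $E'_a=E_a\cap V'$ and $(E/E')_a=E_a/E'_a$, and $(E/E')^y=E^y/E'^y$. We call $E'$ a \emph{subbundle} if each $E'^y$ is a direct summand of $E^y$. By Lemma \ref{AB}, this means that $E'$ and $E/E'$ are parabolic bundles.

\subsection{Restriction to curves}

\begin{defi}
A \emph{test curve} of level $r$ is a nonconstant morphism $g:C\to X$ from a proper, regular, integral curve over $k$, such that $g(C)\not\subset D$ and all multiplicities of the divisors $g^*D_i$ are divisible by $r$.
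\end{defi}

For a parabolic bundle $E$ of level $r$, the $g^*E_a$ have a common generic fibre. Inside it we form the ordinary vector bundle
\begin{equation}\label{EC}
E_C=\sum_a\,(g^*E_a)\bigl(g^*(a\bD)\bigr).
\end{equation}
The sum is finite by periodicity.

Let $c\in C$ be a closed point, $y=g(c)$, and $O$ the strict henselization of $\cO_{C,c}$. The elements $t_1,\dots,t_m$ become $r$-th powers in $O$, so $R\to O$ extends to a local homomorphism $S\to O$. Then
\begin{equation}\label{stalk}
E_{C,c}\otimes O=E^y\otimes_SO,
\end{equation}
since both sides are the $O$-lattice spanned by the $t^{-a}E_{a,y}$. Hence $E\mapsto E_C$ is a tensor functor that preserves subbundles and their quotients. Moreover, for a morphism $f$, the rank of $f_C$ at $c$ equals the rank of $f^y$ at the closed point of $\Spec S$.

\begin{lem}\label{curves}
Let $U'\subset U$ be a nonempty open set and $y\in X-U'$ a closed point. Some test curve of level $r$ passes through $y$ and meets $U'$.
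\end{lem}

\begin{proof}
Choose a nonzero $h_1\in R$ vanishing on $X-U'$, and extend it to a system of parameters $h_1,\dots,h_d$. A component of $\Spec R/(h_2,\dots,h_d)$ defines an integral curve through $y$ on which $h_1\neq0$, so this curve meets $U'$. Its normalization has finitely many points over $D$. Normalize it again in a finite extension of its function field containing an $r$-th root of a uniformizer at each of them.
\end{proof}

\section{Finite and essentially finite parabolic bundles}\label{fin}

\subsection{Definitions}

\begin{defi}\label{deffin}
A parabolic bundle $E$ is
\begin{enumerate}
\item \emph{finite} if $P(E)\simeq Q(E)$ for two distinct polynomials $P,Q\in\mathbb N[T]$;
\item \emph{of degree zero} if $\deg E_C=0$ for every test curve;
\item \emph{semistable} if it is of degree zero and no $E_C$ has a subbundle of positive degree;
\item \emph{essentially finite} if $E\simeq E'/E''$, where $E''\subset E'$ are semistable subbundles of a finite parabolic bundle.
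\end{enumerate}
The finite and the essentially finite objects form the full subcategories $\FPar(X,\bD)$ and $\EFPar(X,\bD)$ of $\Par(X,\bD)$.
\end{defi}

These notions do not depend on the level. Indeed, raising the level does not change the sum \eqref{EC}, and every test curve has a finite cover that is a test curve of the higher level. Note also that a subbundle or quotient bundle of a semistable bundle is semistable as soon as it is of degree zero.

\subsection{Finite bundles}

\begin{lem}\label{KS}
A parabolic bundle $F$ is finite if and only if, up to isomorphism, only finitely many indecomposables occur as summands of the $F^{\otimes n}$, $n\geq0$. Finite bundles are stable under sums, tensor products and duals.
\end{lem}

\begin{proof}
Idempotents split in $\Par(X,\bD)$, and $\Hom(E,F)\subset\Hom(E_0,F_0)$ is finite-dimensional. By Krull--Schmidt, isomorphism classes embed in the $\mathbb Q$-algebra that has the indecomposables as a basis and $\otimes$ as product. Both conditions say that the powers of $[F]$ span a finite-dimensional subspace.

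For finite $F$, let $N_F$ be the sum of the indecomposables in question. If $F'$ is also finite, every indecomposable summand of $F^{\otimes i}\otimes F'^{\otimes j}$ is a summand of $N_F\otimes N_{F'}$. This settles sums and products, and the case of duals is clear.
\end{proof}

\begin{prop}\label{finss}
A finite parabolic bundle $F$ is semistable.
\end{prop}

\begin{proof}
Let $M\subset F_C$ be a subbundle of rank $s$. Antisymmetrization embeds $(\det M)^{\otimes n}$ in $F_C^{\otimes sn}$, so $(\det M)^{\otimes n}$ has a nonzero map to $(N_F)_C$ for every $n\geq 0$. The line subsheaves of a fixed bundle on $C$ have degree bounded above, so $\deg M\le0$. Applying this to $F_C$ itself, and to $F_C^\vee$, gives $\deg F_C=0$.
\end{proof}

So in Definition \ref{deffin}(4) it is enough to require that $E'$ and $E''$ be of degree zero.

\subsection{The Tannakian category}

\begin{lem}\label{rank}
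Let $f:E\to F$ be a morphism of semistable parabolic bundles, of rank $s$ over $K$. Its kernel and image over $K$ define subbundles $\ker f\subset E$ and $\im f\subset F$ of degree zero, and $E/\ker f\to\im f$ is an isomorphism. The map $x^*f$ has rank $s$.
\end{lem}

\begin{proof}
On a test curve, the image of $f_C$ has degree $\ge0$, being a quotient of $E_C$. Its saturation in $F_C$ has degree $\le0$. So the image is saturated and has degree $0$. In particular $f_C$ has constant rank.

Apply Lemma \ref{curves} to the open set $U'$ where $f|_U$ has rank $s$. By \eqref{stalk}, every $f^y$ has rank $s$ at the closed point of $\Spec S$; this includes the case $y=x$. It also has rank $s$ at the generic point, so its cokernel is free. Its image and kernel are therefore direct summands. This shows that $\ker f$ and $\im f$ are subbundles and that $E/\ker f\simeq\im f$. They restrict to the kernel and image of $f_C$, which have degree $0$.
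\end{proof}

\begin{prop}\label{tann}
The pair $(\EFPar(X,\bD),x^*)$ is a Tannakian category.
\end{prop}

\begin{proof}
Subbundles and quotient bundles of degree zero of an essentially finite bundle $E'/E''$ are essentially finite, as one sees by taking inverse images in $E'$. By Lemma \ref{rank}, the category therefore has kernels and cokernels, its images and coimages agree, and $x^*$ is exact and faithful.

The category contains $\one$ and is stable under sums by Lemma \ref{KS}. For $j=1,2$, let $E_j$ be a quotient of $E_j'\subset F_j$ as in Definition \ref{deffin}(4). Then $E_1\otimes E_2$ is a quotient of the subbundle $E_1'\otimes E_2'$ of $F_1\otimes F_2$. Likewise $E_1^\vee$ is a subbundle of the quotient $E_1'^\vee$ of $F_1^\vee$. All these bundles are of degree zero, so Lemma \ref{KS} gives stability under tensor products and duals.
\end{proof}

\begin{cor}\label{mono}
Every essentially finite parabolic bundle lies in the essential image of an exact tensor functor $\Psi:\Rep G\to\EFPar(X,\bD)$, for some finite $k$-group scheme $G$.
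\end{cor}

\begin{proof}
By Tannaka duality, $\EFPar(X,\bD)\simeq\Rep\Pi$ for an affine group scheme $\Pi$. Let $F$ be finite and let $G$ be the image of $\Pi$ in $\mathrm{GL}(x^*F)$. Subquotients of $F$ are representations of $G$. The algebra $\cO(G)$ is spanned by the matrix coefficients of the tensor powers of $F\oplus F^\vee$, hence by those of $N_{F\oplus F^\vee}$. So it is finite-dimensional.
\end{proof}

\section{Representations of the fundamental group as parabolic bundles}\label{rep}

In this section $k$ is algebraically closed of characteristic $0$. We put $\pi=\pi_1(U,x)$ and write $\Rep\pi$ for the category of finite-dimensional representations over $k$ with open kernel.

\subsection{The functor $\Phi$}

Let $W\in\Rep\pi$. Choose a pointed connected Galois \'etale cover of $(U,x)$ through whose group $G$ the action factors. Let $L$ be its function field, $p:Y\to X$ the normalization of $X$ in $L$, and $r$ a multiple of $|G|$. Let $B_a\subset L$ be the coherent sheaf on $X$ of functions $\varphi$ with $\operatorname{div}_Y\varphi\geq p^*(a\bD)$. The $B_a$ form a parabolic lattice $B$.

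\begin{defi}
The parabolic lattice $\Phi(W)$ is given by
\[\Phi(W)_a=(W\otimes_kB_a)^G\ \subset\ (W\otimes_kL)^G.\]
\end{defi}

This does not depend on $r$, because the ramification indices of $p$ divide $|G|$. It does not depend on the cover, because an inequality of divisors can be checked after a finite pull-back. Over $U$ it is the usual bundle associated with $W$. By Galois descent, $W\mapsto\Phi(W)|_U$ is a tensor functor, and the base point of the cover identifies $x^*\Phi(W)$ with $W$.

\subsection{Properties of the functor $\Phi$}

Fix a closed point $y\in D$, with the notation of \S\ref{local}. The $du_j$ form a basis of $\Omega_{S/k}$; let $\partial_1,\dots,\partial_d$ be the dual derivations of $S$. They extend uniquely to the \'etale $K'$-algebra $L'=K'\otimes_KL$. By uniqueness they commute with $G$.

\begin{lem}\label{stable}
The derivations $\partial_j$ preserve $B^y\subset L'$.
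\end{lem}

\begin{proof}
The integral closure of $R$ in $L'$ is stable under the action of $\mu_r^m$ on $K'$. So it is the sum of its intersections with the eigenspaces $t^{-a}L$. An element $t^{-a}\varphi$ is integral if and only if its $r$-th power $t^{-ra}\varphi^r\in L$ is, that is, if and only if $\varphi\in B_{a,y}$. Thus $B^y$ is the integral closure of $R$, and so of $S$, in $L'$.

As $S$ is normal, $B^y$ is the intersection of its localizations at the height one primes $\mathfrak p$ of $S$. Derivations extend to \'etale algebras, so it suffices to show that $L'$ is unramified over each discrete valuation ring $S_{\mathfrak p}$. This is clear if $\mathfrak p$ lies over $U$.

Otherwise $\mathfrak p=(u_i)$ with $i\le m$. This is the one-dimensional case of Abhyankar's lemma, and the proof is as follows. By completing and extending the residue field, embed $R_{(t_i)}$ in $\kappa[[t_i]]$ with $\kappa$ algebraically closed. The other $t_j$ become units, hence $r$-th powers, so the embedding extends to $S_{\mathfrak p}\subset\kappa[[u_i]]$. The algebra $L\otimes_K\kappa((t_i))$ is a product of fields whose degrees divide $|G|$, hence $r$. By Newton--Puiseux it splits over $\kappa((u_i))$. So $L'$ splits over $\kappa((u_i))$, and its ramification indices over $\mathfrak p$ equal $1$.
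\end{proof}

\begin{lem}\label{free}
Let $M$ be a finitely generated $S$-module with additive endomorphisms $\nabla_1,\dots,\nabla_d$ such that $\nabla_j(cv)=\partial_j(c)v+c\nabla_j(v)$ for $c\in S$ and $v\in M$. Then $M$ is free.
\end{lem}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $S$ and $(e_l)$ a minimal system of generators of $M$. Suppose there is a nonzero relation $\sum c_le_l=0$. Choose one for which the least $\mathfrak m$-adic order $\nu$ of the $c_l$ is as small as possible. Minimality of the generators gives $\nu\ge1$. Applying $\nabla_j$ gives a relation whose coefficients are congruent to the $\partial_jc_l$ modulo $\mathfrak m^\nu$. In characteristic $0$, some $\partial_jc_l$ has order $\nu-1$. This is a contradiction.
\end{proof}

\begin{prop}\label{Phi}
The functor $\Phi$ is a fully faithful tensor functor from $\Rep\pi$ to $\FPar(X,\bD)$.
\end{prop}

\begin{proof}
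For $y\in D$, the $\partial_j$ act on $\Phi(W)^y=(W\otimes B^y)^G$ by Lemma \ref{stable}. By Lemmas \ref{free} and \ref{AB}, $\Phi(W)$ is a parabolic bundle.

Multiplication in $L$ gives a morphism $\Phi(W)\otimes\Phi(W')\to\Phi(W\otimes W')$, which is an isomorphism over $U$. At $y\in D$, the map of local modules is injective with torsion cokernel. By the Leibniz rule its image is stable under the $\partial_j$. So the cokernel is free by Lemma \ref{free}, and is therefore zero. Since $\Phi(k)=\one$, it follows that $\Phi$ is a tensor functor.

The representation ring of $G$ has finite rank, so $W$ satisfies a nontrivial polynomial identity. Hence $\Phi(W)$ is finite. Finally, $Y$ is proper and integral, so
\[\Hom(\one,\Phi(W))=H^0(X,\Phi(W)_0)=\bigl(W\otimes H^0(Y,\cO_Y)\bigr)^G=W^G.\]
Applied to $W^\vee\otimes W'$, this gives full faithfulness.
\end{proof}

\subsection{Extension across the divisor}

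\begin{lem}\label{rigid}
Let $G$ be a finite group and $\Psi,\Psi':\Rep G\to\Par(X,\bD)$ two tensor functors. Every isomorphism of tensor functors $\Psi|_U\simeq\Psi'|_U$ extends to an isomorphism $\Psi\simeq\Psi'$.
\end{lem}

\begin{proof}
Use the isomorphism to identify the underlying $K$-vector spaces. Every representation is a sum of irreducibles, and there are finitely many of these. So we may work at a single level, and for each closed point $y$ there is a nonzero $h\in S$ such that
\[h\,\Psi(W)^y\subset\Psi'(W)^y\qquad\text{for all }W\in\Rep G.\]
Let $c\in K'$ be a coordinate of an element $v\in\Psi(W)^y$ in a basis of $\Psi'(W)^y$. Then $c^n$ is a coordinate of $v^{\otimes n}\in\Psi(W^{\otimes n})^y$ in the induced basis of $\Psi'(W^{\otimes n})^y$. Hence $hc^n\in S$ for all $n$, that is, $S[c]\subset h^{-1}S$. Since $S$ is noetherian and normal, $c\in S$. So $\Psi(W)^y\subset\Psi'(W)^y$, and equality holds by symmetry.
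\end{proof}

\section{The Weil--Nori theorem}\label{end}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is Proposition \ref{tann}.

For (ii), let $E$ be essentially finite. Write $E\simeq\Psi(W_0)$ with $\Psi$ and $G$ as in Corollary \ref{mono}. By Cartier's theorem, $G$ is a finite group.

The functor $\Psi|_U$ comes from a $G$-torsor on $U$. We recall the standard argument (\cite[Proposition 2.9]{Nori76}, \cite[Theorem 3.2]{DM}). Regard $\cO(G)$ as an algebra in $\Rep G$ by left translations. Then $A=\Psi(\cO(G))|_U$ is a nonzero locally free commutative $\cO_U$-algebra, on which $G$ acts through right translations. Applying $\Psi$ to the canonical isomorphisms $\cO(G)\otimes\cO(G)\simeq\prod_G\cO(G)$ and $W\simeq(W\otimes_k\cO(G))^G$ gives
\[A\otimes A\simeq\textstyle\prod_GA,\qquad \Psi(W)|_U\simeq(W\otimes_kA)^G.\]
The first isomorphism says that $\Spec A$ is a $G$-torsor. The second, which is compatible with tensor products, says that $\Psi|_U$ is its functor of associated bundles.

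Once pointed above $x$, this torsor corresponds to a continuous homomorphism $\rho:\pi\to G$. Thus $\Psi|_U\simeq(\Phi\circ\rho^*)|_U$ as tensor functors, and Lemma \ref{rigid} gives $E\simeq\Phi(\rho^*W_0)$.

By Proposition \ref{Phi}, $E$ is finite and
\[\Phi:\Rep\pi\longrightarrow\FPar(X,\bD)=\EFPar(X,\bD)\]
is a tensor equivalence. As $x^*\circ\Phi$ is the forgetful functor, $\Phi$ identifies the Tannaka group with $\pi_1(X-D,x)$, viewed as a proconstant group scheme.
\end{proof}

\subsection{Agreement with the original definitions}\label{compare}

The definitions in \cite{Borne} are worded differently from ours. We check that they give the same categories.

\subsubsection{Parabolic bundles}

In \cite[\S2.1]{Borne}, a parabolic sheaf is a functor $a\mapsto E_a$ with periodicity isomorphisms. The denominators may vary with $i$, but constant denominators are cofinal. Periodicity makes the transition maps invertible over $U$. So if the $E_a$ are locally free, they embed in their common generic fibre, and we recover Definition \ref{defpar}.

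The tensor product of \cite[\S2.1.2]{Borne} is left adjoint to the internal $\Hom$. That is, it represents the pairings $E_a\otimes F_b\to H_{a+b}$ compatible with transitions and periods. On local modules these are the graded $S$-bilinear maps, so it is the product of \S\ref{operations}.

To be a bundle in the sense of \cite[\S2.2.3]{Borne}, a parabolic sheaf must satisfy the following condition. For $J\subset I$, take a box in the index set with edges in the directions $i\in J$, of lengths in $(0,1]$. The total complex of the $E_a$ at its vertices must resolve a vector bundle on $\bigcap_{i\in J}D_i$.

The case $J=\emptyset$ is our condition, and it implies the others. Indeed, by Lemma \ref{AB} and Nakayama's lemma, $E^y$ has a homogeneous basis $(t^{-w_j}e_j)$ with $e_j\in V$. Then
\[E_{a,y}=\bigoplus_jR\,t^{\lceil a-w_j\rceil}e_j .\]
So at $y$ the complex is a sum of Koszul complexes, on sequences whose $i$-th term is a unit or an equation of $D_i$. Each of them is exact or resolves the structure sheaf of $\bigcap_{i\in J}D_i$.

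Thus the tensor categories $\Par(X,\bD)$ agree, and so do their finite objects.

\subsubsection{Essentially finite parabolic bundles}

Let $\varpi:\mathcal X\to X$ be the stack of $r$-th roots of the $D_i$. Over $\Spec R$ it is $[\Spec S/\mu_r^m]$. Formula \eqref{EC}, with $\varpi$ in place of $g$, defines a sheaf $\widehat E$ on $\mathcal X$, which on this chart is the graded module $E^y$. So $\widehat E$ is a vector bundle with $\varpi_*\widehat E(-a\bD)=E_a$, which means that it is the bundle attached to $E$ in \cite[\S2.4.2]{Borne}. The functor $E\mapsto\widehat E$ preserves tensor products and subbundles. A test curve lifts to $\mathcal X$, and by \eqref{stalk} the pull-back of $\widehat E$ is $E_C$.

Borne calls $E$ semistable if $\widehat E$ is semistable of degree $0$ on every \emph{orbicurve}. This is a root stack of a proper regular curve, together with a morphism to $\mathcal X$ that is birational onto its image.\footnote{In \cite[\S4.5]{Borne} the curve is said to be smooth, which is the same thing over a perfect field. Over an imperfect field one must read ``regular''. Otherwise a regular nonsmooth curve $X$ would have no orbicurves, all its bundles would be semistable, and (i) would fail.} We call this property \emph{orbi-semistability}.

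\begin{prop}
Replacing ``semistable'' by ``orbi-semistable'' in Definition \ref{deffin}(4) does not change $\EFPar(X,\bD)$, and every object of this category is orbi-semistable.
\end{prop}

\begin{proof}
Let $E$ be orbi-semistable and $C$ a test curve. Normalize the image of $C$ and take $r$-th roots of its points over $D$. This gives an orbicurve, which is dominated by a finite cover of $C$. Hence $\deg E_C=0$. By Proposition \ref{finss}, orbi-semistable subbundles of a finite bundle are therefore semistable.

Conversely, semistable subbundles of a finite bundle belong to $\EFPar(X,\bD)$, so it remains to prove the last assertion. For a finite group scheme $G$, every representation embeds in a sum of copies of $\cO(G)$. This representation is finite, because $\cO(G)^{\otimes2}$ is a sum of copies of $\cO(G)$. By Corollary \ref{mono} and Lemma \ref{rank}, if $E$ is essentially finite, then both $E$ and $E^\vee$ are subbundles of finite bundles. The proof of Proposition \ref{finss} applies word for word on an orbicurve. So on an orbicurve, neither $\widehat E$ nor its dual has a subbundle of positive degree. Hence $E$ is orbi-semistable.
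\end{proof}

\begin{rem}
If $E$ is essentially finite, embed it in a finite bundle $F$ as above, and embed $F/E$ in another. This shows that the essentially finite bundles are exactly the kernels of morphisms between finite ones. So Theorem \ref{main} also holds with the definition used in \cite{BV15,BB}.
\end{rem}

\end{document}
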